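\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylemma}[mythm]{Lemma}
\newtheorem{mydef}[mythm]{Definition}
\newtheorem{introthm}{Theorem}

\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\kk}{\Bbbk}
\newcommand{\sm}{\setminus}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\rank}[1]{\mathrm{rank}(#1)}
\newcommand{\core}[1]{\mathrm{core}(#1)}
\newcommand{\ffs}[1]{\mathrm{ffs}(#1)}
\newcommand{\ech}[1]{\mathrm{ech}(#1)}
\newcommand{\capa}[1]{\mathrm{cap}(#1)}
\newcommand{\res}{\operatorname{res}}

\title{The complexity of recognizing echelon subgroups of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

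\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a subgroup of rank $r$ of a free group $F_n$, given by generators of total length $N$. We show how to decide whether $H$ is echelon, and how to find an echelon basis if there is one, in time $2^{O(r)}N^{O(1)}$. In particular the problem is polynomial in every fixed free group, where the algorithm known so far is exponential. When $n$ is part of the input we prove that the problem is NP-complete, and that our dependence on $r$ is optimal under the Exponential Time Hypothesis. We also show that a subgroup can become echelon after free generators are added both to it and to the ambient group, which answers a question of Rosenmann, and that this weaker property can always be recognized in polynomial time.
\end{abstract}

\begin{center}
\small \textit{Keywords:} Free Groups, Echelon Subgroups, Whitehead's Algorithm, NP-completeness\\
\small \textit{2020 Mathematics subject classification:} 20E05, 20F10 (20E08, 68Q17, 68Q27)
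\end{center}

\section{Introduction}

A subgroup $H$ of the free group $F_n$ is \textbf{inert} if $\rank{H\cap K}\le\rank{K}$ for all $K\le F_n$. The notion comes from the study of automorphisms: Bestvina and Handel \cite{BH92} proved that the subgroup fixed by an automorphism of $F_n$ has rank at most $n$, and Dicks and Ventura \cite{DV96} strengthened this by proving that it is inert. Rosenmann \cite{Ros13} singled out an explicit class of inert subgroups. He calls $H$ \textbf{echelon} if $F_n$ has an ordered basis $b_1,\dots,b_n$, called an \textbf{echelon basis} for $H$, such that
$$\rank{H\cap\gen{b_1,\dots,b_i}}\le\rank{H\cap\gen{b_1,\dots,b_{i-1}}}+1\qquad\text{for }i=1,\dots,n.$$
By the work of Martino and Ventura \cite{MV04}, this class contains the fixed subgroup of every automorphism.

Inertia is decidable by a theorem of Jaikin-Zapirain \cite{JZ24}. Rosenmann asked whether the echelon property is decidable, and Ascari \cite{Asc23} proved that it is. Ascari's algorithm searches through all the folded graphs of the same rank as $H$ that are no larger than the core of $H$. It therefore takes exponential time already in $F_2$, and we know of no better bound in the literature. In this paper we determine the complexity of the problem. The input is a list of words of total length $N$, and we may assume $n\le N$.

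\begin{introthm}[Theorem \ref{algorithm}]\label{introA}
Given generators of a subgroup $H\le F_n$ of rank $r$, one can decide in time $2^{O(r)}N^{O(1)}$ whether $H$ is echelon. If it is, an echelon basis, written as a straight-line program, can be computed within the same time. The implied constants are absolute.
\end{introthm}

An echelon subgroup has $r\le n$. So the problem is polynomial when either $n$ or $r$ is fixed, or is $O(\log N)$. It is natural to hope for a polynomial bound with no restriction on the rank, such as Roig, Ventura and Weil \cite{RVW07} obtained for the recognition of free factors. Our second result rules this out, unless $\mathrm{P}=\mathrm{NP}$.

\begin{introthm}[Theorem \ref{hardness}]\label{introB}
When $n$ is part of the input, recognizing echelon subgroups of $F_n$ is NP-complete. Under the Exponential Time Hypothesis it cannot be done in time $2^{o(n)}N^{O(1)}$, nor in time $2^{o(r)}N^{O(1)}$.
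\end{introthm}

As in \cite{Asc23}, we pass repeatedly from a subgroup to a free factor of corank one that lies in a smaller free factor of the ambient group. The exhaustive search is replaced by a structure theorem, for which we must work with finite collections of subgroups. After a normalization, the free splittings along which one can proceed are pairwise compatible and can be listed in polynomial time (Proposition \ref{structure}). This gives an exact recursion (Theorem \ref{recursion}), and the recursion meets at most $16^r$ collections (Proposition \ref{count}).

\vspace{0.2cm}

\textbf{Echelon subgroups and stabilization.} Call $H\le F_n$ \textbf{stably echelon} if $H*F_s$ is echelon in $F_n*F_s$ for some $s\ge0$. Such subgroups are inert, since $H=(H*F_s)\cap F_n$.

\begin{introthm}[Theorem \ref{stable}]\label{introC}
Stably echelon subgroups of $F_n$ can be recognized in time $N^{O(1)}$, uniformly in $n$. Some of them are not echelon. In particular, the intersection of an echelon subgroup with a free factor $G$ need not be echelon in $G$.
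\end{introthm}

The last statement gives a negative answer to the second of the three questions in \cite[Section 5]{Ros13}. The other two were answered in \cite{Asc23}.

\vspace{0.2cm}

\textbf{Free splittings and Whitehead's algorithm.} We rely on Gersten's version of Whitehead's algorithm \cite{Whi36,Ger84}, in the polynomial form of \cite{RVW07}. We detect free splittings by locally constant functions on the boundary of the group. Closely related devices are the derivations of Bergman \cite{Ber99}, the edge-cuts of Dicks \cite{Dic14} and the generalized Whitehead graphs of Cashen and Macura \cite{CM11}. Lemma \ref{support} is a form of Whitehead's cut-vertex lemma, and Lemma \ref{extremal} adapts the extremal point argument used to prove unique product properties, see \cite{Bow00}.

\section{Preliminaries and notations}

We refer to \cite{Sta83} for folded graphs and to \cite{Ser80} for actions on trees. Throughout, $F$ is a free group with finite basis $X$. A \textbf{letter} is an element $a$ of $X^\pm=X\cup X^{-1}$, and $\ol a$ is its inverse. We write $T$ for the Cayley tree and $\partial F$ for its space of ends. The directions at a vertex of $T$ are indexed by the letters. Free factors are malnormal and closed under intersection, and $\ffs{H}$ denotes the smallest free factor containing $H$.

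\subsection{Systems of subgroups}

A non-trivial finitely generated subgroup $K\le F$ has a minimal invariant subtree $T_K$, with space of ends $\partial K$. The quotient $\core{K}=K\backslash T_K$ is a finite folded labeled graph without leaves. It determines the conjugacy class of $K$ and is computable in polynomial time from generators.

A \textbf{system} is a finite list $\cK=(K_1,\dots,K_c)$ of non-trivial finitely generated subgroups, called its \textbf{components}, each taken up to conjugacy. Repetitions and the empty list are allowed. We put $\rank{\cK}=\sum\rank{K_i}$ and $\core{\cK}=\bigsqcup\core{K_i}$. For a vertex $v$ of $\core{\cK}$, let $L(v)$ be the set of labels of the edges leaving $v$.

A \textbf{sheet} of $\cK$ is a pair $(i,gK_i)$ with $g\in F$. It has a group $gK_ig^{-1}$, a tree $gT_{K_i}$ and a boundary $g\partial K_i$. The sheets whose tree contains a given vertex $u$ of $T$ are in bijection with the vertices $v$ of $\core{\cK}$, and the tree corresponding to $v$ leaves $u$ exactly in the directions $L(v)$.

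We say that $\cM$ is a \textbf{subsystem} of $\cK$, and write $\cM\le\cK$, if $\cM$ is obtained by writing each $K_i$ as a free product and keeping some of the factors. Here the factors are taken up to conjugacy in $K_i$, so that each sheet of $\cM$ lies in a definite sheet of $\cK$. We will use Kurosh's theorem in the following form. If $\cM\le(K)$ and $K'\le K$, then $K'$ is the free product of a free group and of its intersections with the groups of the sheets of $\cM$ lying in $K$, one suitably chosen sheet being taken from each $K'$-orbit. In particular, two subsystems of $(H)$ satisfy $\cM\le\cK$ as soon as each component of $\cM$ is conjugate in $H$ into a component of $\cK$.

\subsection{Functions on the boundary}

Let $\kk$ be the field with two elements. By a \textbf{function} on $\partial K$ we mean a locally constant map to $\kk$, and $C(\partial K)$ is the space of functions modulo constants. We say that a function is constant on a sheet, or on a direction, if it is constant on the corresponding set of ends. A function is \textbf{supported} on a subtree $U$ if it is constant on each component of $T\sm U$. Every function is supported on some finite subtree, and so is non-constant on only finitely many sheets. Restriction therefore defines a map of $\kk[F]$-modules
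$$\res:C(\partial F)\longrightarrow V(\cK):=\bigoplus_{\text{sheets }(i,gK_i)}C(g\partial K_i).$$
For $\cM\le\cK$ there is likewise a restriction map $V(\cK)\to V(\cM)$, compatible with $\res$.

\subsection{Cuts}

A \textbf{$K$-tree} is a simplicial tree $S$ on which $K$ acts without inversions and with trivial edge stabilizers. For a non-trivial finitely generated $M\le K$, let $S_M$ be the minimal $M$-invariant subtree. It is either a vertex, in which case $M$ is \textbf{elliptic}, or a union of axes.

Choose an equivariant map $T_K\to S$ sending edges to edge paths. The midpoint of an edge $e$ of $S$ has finite preimage, so each ray of $T_K$ is eventually mapped to one side of $e$. This defines $\tau_e\in C(\partial K)$, independently of the map. The function $\tau_e$ is non-constant on $\partial M$ if and only if $e\subseteq S_M$, and it then restricts to the function given by $e$ in the $M$-tree $S_M$.

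A \textbf{cut} of $\cK$ is a non-zero element $\sigma=\tau_e\in V(\cK)$, where $e$ is an edge of a $K$-tree and $K$ is the group of a sheet. We identify cuts that differ by the action of $F$. Passing to the minimal subtree and collapsing the edges outside the orbit of $e$ gives a $K$-tree $S_\sigma$ with one orbit of edges. We define $\cK\sm\sigma$ by replacing the component $K$ with the non-trivial vertex groups of this splitting. Thus either $K=M*M'$ is replaced by $M$ and $M'$, and $\sigma$ is \textbf{separating}, or $K=M*\gen{k}$ is replaced by $M$, which is omitted if trivial. A subsystem $\cM\le\cK$ satisfies $\cM\le\cK\sm\sigma$ if and only if $\sigma$ restricts to zero in $V(\cM)$. In particular $\cK\sm\sigma$ depends only on $\sigma$. Each cut decreases $\sum(2\,\rank{K_i}-1)$, so a sequence of successive cuts has length at most $2\,\rank{\cK}$.

\begin{mylemma}\label{kernel}
Let $\sigma$ be a cut on a non-cyclic component $K$ of $\cK$. Then $\xi\sigma\neq0$ for all non-zero $\xi\in\kk[F]$, and $\kk[F]\sigma$ is the kernel of $V(\cK)\to V(\cK\sm\sigma)$.
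\end{mylemma}
\begin{proof}
We may work in one sheet, with $\kk[K]$ in place of $\kk[F]$. The edges of $S_\sigma$ are the $ke$ with $k\in K$, and each vertex $v$ has non-trivial stabilizer $K_v$. For finite $E\subseteq K$, the function $\sum_{k\in E}k\sigma$ is constant on each $\partial K_v$. Its values at two adjacent vertices differ exactly when the edge joining them lies in $Ee$. This proves the first claim and one inclusion.

Conversely, let $\tau$ be constant on each $\partial K_v$ and supported on a finite subtree $U$. Let $v,v'$ be the endpoints of $e$, and let $\gamma$ be a finite path from $T_{K_v}$ to $T_{K_{v'}}$. For all but finitely many $k$, the path $k\gamma$ misses $U$. The component of $T\sm U$ containing it then contains an end of $kT_{K_v}$ and an end of $kT_{K_{v'}}$, so $\tau$ has the same value at $kv$ and $kv'$. Let $E$ be the finite set of those $k$ for which the values differ. Then $\tau+\sum_{k\in E}k\sigma$ is constant on $\bigcup_v\partial K_v$, which is dense in $\partial K$.
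\end{proof}

\begin{mydef}
A cut $\sigma$ of $\cK$ is \textbf{null} if it lies in the image of $\res$. It is \textbf{removable} if $\xi\sigma$ lies in the image of $\res$ for some non-zero $\xi\in\kk[F]$. A system is \textbf{reduced} if it has no null cut.
\end{mydef}

The cut of a cyclic component $\gen{k}$ is removable, since $(1+k)\sigma=0$. By Lemma \ref{kernel}, a cut on a non-cyclic component is removable if and only if
\begin{equation}\label{criterion}
\text{some function on $\partial F$ is constant on all sheets of $\cK\sm\sigma$, but not on all sheets of $\cK$.}
\end{equation}

\subsection{Compressed words}

A \textbf{straight-line program} is a list of words, each written in the letters and in the names of the earlier words. Given such a program for $w$, one can compute in polynomial time programs for the reduced form of $w$, for its cyclic reduction and for the corresponding conjugator. These results, due to Plandowski, Hagenah, Lohrey and Schleimer, are proved in \cite[Sections 2 and 3]{Sch08}; the algorithms are uniform in the alphabet.

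\begin{mylemma}\label{compressed}
Given $\core{K}$, $\core{K'}$ and an automorphism $\alpha$ written as a product of Whitehead automorphisms, one can decide in polynomial time whether $\alpha(K)$ is conjugate into $K'$, and whether it is conjugate to $K'$.
\end{mylemma}
\begin{proof}
The images of a basis of $K$ are given by programs of polynomial size. Conjugate them simultaneously so that the first is cyclically reduced, and reduce them all. Then $\alpha(K)$ is conjugate into $K'$ if and only if all these words label closed paths at some common vertex of $\core{K'}$. To test this, compute for each line of the programs the partial map it induces on the vertices of $\core{K'}$. Finally, two finitely generated subgroups are conjugate if each is conjugate into the other, because a label-preserving self-map of a finite connected folded graph is bijective.
\end{proof}

\section{Removable cuts and Whitehead's algorithm}

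In this section we describe all the removable cuts of a reduced system, and we study how they restrict to subsystems.

\subsection{Minimal graphs}

Let $\Gamma=\core{\cK}$ and $Z\subseteq X^\pm$. A vertex $v$ \textbf{crosses} $Z$ if $L(v)$ meets both $Z$ and its complement. The \textbf{capacity} $\capa{Z}$ is the number of vertices crossing $Z$.

\begin{mydef}
The graph $\Gamma$ is \textbf{minimal} if $\capa{Z}\ge\capa{\{a\}}$ whenever $a\in Z$ and $\ol a\notin Z$. It is \textbf{tight} if it is minimal and no set of letters has capacity $1$.
\end{mydef}

\begin{mythm}[\cite{Ger84,RVW07}]\label{whitehead}
For $a\in Z$ and $\ol a\notin Z$, the Whitehead automorphism associated with $(Z,a)$ changes the number of edges of $\core{\cK}$ by $\capa{Z}-\capa{\{a\}}$. A pair minimizing this quantity can be found in time polynomial in the sizes of $\Gamma$ and $X$.
\end{mythm}

The references treat connected graphs. The formula is additive over components, and the second assertion is a minimum cut computation in the hypergraph with hyperedges $L(v)$, so connectedness plays no role. Hence we can \textbf{minimize} $\cK$ in polynomial time: we change the basis by Whitehead automorphisms, each decreasing the number of edges, until $\Gamma$ is minimal.

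Suppose $\Gamma$ is minimal, and consider the connected components of the hypergraph on the letters that occur in $\Gamma$. Each has capacity $0$, so it is closed under inversion by minimality. The free factors $F_b$ generated by these sets are the \textbf{blocks} of $\cK$. Each component of $\Gamma$ is labeled in a single block, and we choose each $K_i$ inside its block. Thus each sheet lies in a coset $gF_b$. These cosets are vertices of an $F$-tree, the \textbf{block tree}. It is the Bass--Serre tree of a graph of groups having a central vertex with trivial group, a loop there for each unused element of $X$, and an edge to a vertex with group $F_b$ for each block.

We say that a function $\phi$ on $\partial F$ \textbf{branches} at $(u,a)$ if it is constant on each direction $b\neq a$ at the vertex $u$, but not on their union. In this case let $A'$ be the set of letters $b\ne a$ on which $\phi$ takes the same value as on $\ol a$, and let $A\neq\emptyset$ be the set of the remaining letters $b\neq a$. A vertex $v$ of $\Gamma$, or the corresponding sheet through $u$, is \textbf{split} if $L(v)$ meets both $A$ and $A'$.

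\begin{mylemma}\label{local}
The vertices crossing $A$ are the split vertices and the vertices $w$ with $a\in L(w)\subseteq A\cup\{a\}$. If $\Gamma$ is minimal, the number of the latter is at most the number of split vertices $v$ with $a\notin L(v)$.
\end{mylemma}
\begin{proof}
The first statement is immediate, as $\Gamma$ has no leaves. The second number minus the first equals $\capa{A\cup\{a\}}-\capa{\{a\}}$, which is non-negative since $\ol a\notin A$.
\end{proof}

\begin{mylemma}\label{support}
Suppose $\Gamma$ is minimal and its only block is $F$. Let $\phi$ be a function on $\partial F$ whose restriction to every sheet is supported on a finite subtree $U$. Then $\phi$ is supported on $U$. Moreover $\res$ is injective.
\end{mylemma}
\begin{proof}
Every non-empty proper set of letters has positive capacity. Suppose $\phi$ is not supported on $U$. Choose $u\notin U$, as far as possible from $U$, such that $\phi$ is non-constant on the union of the directions at $u$ pointing away from $U$. Then $\phi$ branches at $(u,a)$, where $a$ points towards $U$, and no sheet is split. Lemma \ref{local} gives $\capa{A}=0$, a contradiction. If $\res\phi=0$, we may take $U$ to be a vertex. The directions on which $\phi=1$ then form a set of capacity $0$, so $\phi$ is constant.
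\end{proof}

Applying this to each block, we get the following for any $\cK$ with minimal core:
\begin{equation}\label{blocks}
\text{a function on $\partial F$ that is constant on all sheets of $\cK$ is constant on each $g\partial F_b$.}
\end{equation}
In particular, the blocks are elliptic in every $F$-tree in which the components are elliptic. So the block of a single subgroup $H$ is a conjugate of $\ffs{H}$.

\begin{mylemma}\label{test}
Let $\sigma$ be a cut on a non-cyclic component $K$ of $\cK$, and choose a basis in which $\core{\cK\sm\sigma}$ is minimal. Then $\sigma$ is removable if and only if $K$ is not conjugate into a block of $\cK\sm\sigma$.
\end{mylemma}
\begin{proof}
If $K$ is conjugate into a block, then (\ref{criterion}) fails by (\ref{blocks}). Otherwise $K$ is not elliptic in the block tree $S$ of $\cK\sm\sigma$, and $\tau_e$ satisfies (\ref{criterion}) for any edge $e$ of $S_K$.
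\end{proof}

\subsection{The ``extremal point'' lemma}

We fix a bi-invariant total order on $F$.

\begin{mylemma}[Extremal point]\label{extremal}
Let $S$ be an $F$-tree, let $Y$ be a finite set of at least two vertices, and let $G\subseteq F$ be finite and non-empty. Then some leaf of the convex hull of $GY$ lies in $gY$ for exactly one $g\in G$.
\end{mylemma}
\begin{proof}
Let $c$ be the circumcenter of $Y$ and $\rho>0$ its radius. The set $D$ of directions at $c$ containing a point of $Y$ at distance $\rho$ has at least two elements. Fix a point $o$, choose $g_0\in G$ maximizing $R=d(o,g_0c)$, and let $G_0=\{g\in G:gc=g_0c\}$.

The stabilizer of $c$ acts freely on the directions at $c$. Order these directions first by orbit, and then within each orbit by the order of $F$. The largest and the smallest element of $g_0^{-1}G_0D$ are distinct, and each is a product in only one way. Hence some direction $g\delta$ at $g_0c$, not pointing towards $o$, arises from exactly one pair $(g,\delta)\in G_0\times D$.

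Take $y\in Y$ in the direction $\delta$ at distance $\rho$ from $c$, and put $u=gy$. Then $d(o,u)=R+\rho$ is maximal among the points of $GY$, so $u$ is a leaf of the hull. If $u=g'y'$, then $g'c$ lies on $[o,u]$ at distance $R$ from $o$, and $d(c,y')=\rho$. So $g'\in G_0$, and the direction $\delta'\in D$ of $y'$ satisfies $g'\delta'=g\delta$. Therefore $g'=g$.
\end{proof}

\subsection{The removable cuts of a tight graph}

A \textbf{blow-up} of $\Gamma$ is a graph without leaves obtained by replacing some vertices with finite trees. Each of its edges defines a cut, through the action on the universal cover. For such a cut $\sigma$, the graph $\core{\cK\sm\sigma}$ is obtained from $\Gamma$ by deleting an edge or dividing a vertex into two, and then passing to the core. So it has no more edges than $\Gamma$.

Suppose $\capa{Z}=1$, and let $v$ be the vertex crossing $Z$. The function equal to $1$ exactly on the directions $Z$ at some vertex of $T$ is non-constant on only one sheet. Hence the cut that divides $v$ according to $Z$ is null. We call it an \textbf{elementary cut}.

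\begin{myprop}\label{structure}
Suppose $\Gamma=\core{\cK}$ is tight. Then $\cK$ is reduced. Moreover, one can compute in polynomial time a blow-up $\Gamma^+$ such that every removable cut of $\cK$ is defined by an edge of $\Gamma^+$, and decide which edges of $\Gamma^+$ define removable cuts.
\end{myprop}
\begin{proof}
Let $\sigma$ be a cut on the component $K\le F_b$, and let $\res\phi=\xi\sigma$ with $\xi\neq0$. After a translation, the part of $\xi$ lying in $\kk[F_b]$ is non-zero. Restricting $\phi$ to $\partial F_b$, we may therefore assume that $F$ is the only block. Then every non-empty proper set of letters has capacity at least $2$.

Write $\xi=\sum_{g\in G}g$. Let $Y\subseteq T_K$ be a subtree that is minimal among those supporting $\sigma$, and let $U$ be the convex hull of $GY$. By Lemma \ref{support}, $\phi$ is supported on $U$. If $U$ is a vertex, then $|G|=1$ and the directions on which $\phi=1$ form a set of capacity $1$, which is impossible. So $U$ has an edge.

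There is a leaf $u$ of $U$ lying in $gY$ for exactly one $g\in G$. This is Lemma \ref{extremal} if $Y$ has an edge, and it is clear if $Y$ is a vertex. Let $a$ be the direction of $U$ at $u$, and let $\Omega$ be the union of the other directions at $u$. For $g'\in G\sm\{g\}$ we have $g'Y\subseteq U\sm\{u\}$, so $g'\sigma$ is constant on $\Omega$. Consequently $\phi$ is constant on the part in $\Omega$ of every sheet other than the sheet of $g\sigma$. On the part in $\Omega$ of that sheet, it agrees with $g\sigma$ up to a constant.

\textit{Case 1: $Y$ has an edge.} Then $u$ is a leaf of $gY$, and $gY$ leaves $u$ in the direction $a$. By minimality of $Y$, the function $g\sigma$ is non-constant on $\Omega$. So $\phi$ branches at $(u,a)$, exactly one vertex $v$ is split, and $a\in L(v)$. Lemma \ref{local} gives $\capa{A}=1$, a contradiction.

It follows that $Y$ is a vertex and $|G|\ge2$. Since this holds for every choice of $\xi$, the cut $\sigma$ is not null.

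\textit{Case 2: $Y$ is a vertex.} Let $v$ be its image in $\Gamma$. Then $\sigma$ is given by a partition of $L(v)$ into two parts. If one part is a single letter, $\sigma$ is defined by an edge of $\Gamma$. Otherwise both parts contain a letter other than $a$. So $\phi$ branches at $(u,a)$ and $v$ is the only split vertex. As $\capa{A}\ge2$, Lemma \ref{local} shows that $a\notin L(v)$ and that exactly one other vertex $w$ crosses $A$, with $L(w)\sm A=\{a\}$. Thus the partition is induced by the set $B=X^\pm\sm A$, which has the following property:
\begin{center}
$(*)$\quad $B$ is crossed only by $v$ and by one other vertex $w$, and $|B\cap L(w)|=1$.
\end{center}

The sets satisfying $(*)$ can be listed in polynomial time. Indeed, delete the hyperedges $L(v)$ and $L(w)$. Then $B$ is a union of connected components of what remains. Each of them has capacity at least $2$ in $\Gamma$, and so meets $L(w)$. Hence $B$ is a single component.

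Now let $B,B'$ satisfy $(*)$ for the same $v$, with second vertices $w,w'$. We claim that their partitions of $L(v)$ are nested. If not, the four intersections of $B$ or its complement with $B'$ or its complement all meet $L(v)$. Each has capacity at least $2$, and can be crossed only by $v,w,w'$. So each meets $L(w)$ or $L(w')$. If $w=w'$, this contradicts $|B\cap L(w)|=1$. If $w\ne w'$, then $L(w)$ misses one side of $B'$ and $L(w')$ misses one side of $B$, and the intersection of these two sides meets neither. This proves the claim.

A nested family of partitions of $L(v)$ is realized by the edges of a tree. Replacing each vertex by this tree, block by block, we obtain $\Gamma^+$. Lemmas \ref{test} and \ref{compressed} decide which of its edges define removable cuts.
\end{proof}

In particular a minimal graph is tight if and only if the system is reduced. An elementary cut, if there is one, is found by deleting one hyperedge at a time. So by alternating minimizations and elementary cuts we reach in polynomial time a subsystem $\cK^\flat\le\cK$ with tight core, possibly empty. We call it a \textbf{reduction} of $\cK$. The number of edges never increases in this process.

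\subsection{Restricting a removable cut}

\begin{mydef}
A subsystem $\cM\le\cK$ is \textbf{closed} if, for any two distinct sheets of $\cM$ lying in the same sheet of $\cK$, some function on $\partial F$ is constant on every sheet of $\cM$ and takes different values on these two.
\end{mydef}

It follows from the definition that being closed is transitive. Also, if $\cM$ is closed in $\cK$, then it is closed in every $\cK'$ with $\cM\le\cK'\le\cK$.

\begin{mylemma}\label{closed}
If $\sigma$ is removable, then $\cK\sm\sigma$ is closed in $\cK$.
\end{mylemma}
\begin{proof}
We may assume that $\sigma$ lies on a non-cyclic component $K$. Let $\res\phi=\xi\sigma$ with $\xi\ne0$. All translates of $\phi$ are constant on the sheets of $\cK\sm\sigma$. After a translation, $\phi$ restricts on $\partial K$ to $\sum_{k\in E}k\sigma$ with $\emptyset\neq E\subseteq K$. Two distinct sheets of $\cK\sm\sigma$ in $K$ are two vertices of $S_\sigma$. Let $\{ke:k\in E'\}$ be the edges of the path joining them. For $h=(\min E')(\max E)^{-1}$ we have $|hE\cap E'|=1$, so $h\phi$ takes different values on the two sheets.
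\end{proof}

\begin{myprop}\label{onesheet}
Let $\cM$ be reduced and closed in $\cK$, and let $\sigma$ be a removable cut of $\cK$. Then $\sigma$ is non-constant on at most one sheet of $\cM$. If there is such a sheet, then $\sigma$ restricts on it to a removable cut of $\cM$, and $\sigma$ is not null.
\end{myprop}
\begin{proof}
Choose a basis in which $\core{\cM}$ is tight. Let $\tau_1+\dots+\tau_m$ be the image of $\sigma$ in $V(\cM)$, where the $\tau_j$ are cuts lying on distinct sheets. These sheets lie in one sheet of $\cK$. Since $\cM$ is closed, (\ref{blocks}) shows that they lie in distinct cosets $y_1,\dots,y_m$ of blocks of $\cM$. We have $\res\phi=\sum_{g\in G}\sum_jg\tau_j$ in $V(\cM)$, for some function $\phi$ and some finite non-empty $G$.

Suppose $m\ge2$. By Lemma \ref{extremal} in the block tree, some coset equals $gy_j$ for exactly one pair $(g,j)$. Restricting $\phi$ to the boundary of this coset, we see that $\tau_j$ is a null cut of the system formed by the components in its block, with the block as ambient group. That system has tight core, so this contradicts Proposition \ref{structure}.

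If $m=1$, the displayed expression for $\res\phi$ shows that $\tau_1$ is removable. If $\sigma$ were null, then $\tau_1$ would be null, which is excluded.
\end{proof}

\section{Echelon subgroups of a free group}

We first turn the echelon property into a recursion on systems. We then bound the number of systems involved, and prove the three theorems of the introduction.

\subsection{A recursion for echelon subgroups}

The trivial subgroup is echelon. We use the following facts.

\begin{mylemma}[{\cite[Corollary 4.5, Lemma 4.6]{Asc23}}]\label{step}
Let $H\le F$ have finite rank $r\ge1$.

(i) If $A$ is a free factor containing $H$, then $H$ is echelon in $F$ if and only if it is echelon in $A$.

(ii) $H$ is echelon if and only if it has an echelon free factor $H'$ of rank $r-1$ with $H\not\le\ffs{H'}$. For such $H'$ we have $H\cap\ffs{H'}=H'$.
\end{mylemma}

Call two subgroups of free groups \textbf{equivalent} if, after adding free generators to the ambient groups only, some isomorphism of the ambient groups carries one onto the other. By (i), being echelon is invariant under equivalence.

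\begin{mydef}
Let $\cK=(K_1,\dots,K_c)$ be a system and $\rho=\rank{\cK}+s$ with $s\ge0$. In the free group $\widetilde F=F*\gen{t_1,\dots,t_c,y_1,\dots,y_s}$ consider the subgroup of rank $\rho$
$$J_\rho(\cK)=t_1K_1t_1^{-1}*\dots*t_cK_ct_c^{-1}*\gen{y_1,\dots,y_s}.$$
Let $\ech{\cK}$ be the least $\rho\ge\rank{\cK}$ such that $J_\rho(\cK)$ is echelon, or $\infty$ if there is none.
\end{mydef}

Conjugating $K_i$ amounts to changing $t_i$, so $J_\rho(\cK)$ is well defined up to equivalence. Appending a new generator to an echelon basis shows that $J_\rho(\cK)$ is echelon for all $\rho\ge\ech{\cK}$. We have $\ech{\emptyset}=0$. A non-trivial subgroup $H$ is echelon if and only if $\ech{H}=\rank{H}$, and it is stably echelon if and only if $\ech{H}<\infty$.

\begin{mylemma}\label{elementary}
If $\sigma$ is an elementary cut and $\rho\ge\rank{\cK}$, then $J_\rho(\cK)$ and $J_\rho(\cK\sm\sigma)$ are equivalent. Consequently $\ech{\cK}=\max\{\rank{\cK},\ech{\cK^\flat}\}$.
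\end{mylemma}
\begin{proof}
Let $\sigma$ divide the vertex $v$ of $\core{K_1}$ according to $Z$. Add a new generator $x$ to $F$ and apply the Whitehead automorphism of $(Z\cup\{x\},x)$. This replaces $v$ by an edge labeled $x$, separating $L(v)\cap Z$ from the rest, and changes nothing else in the core.

If $\sigma$ is separating, we now have $K_1=M*xM'x^{-1}$ with $M,M'\le F$, and we replace the basis element $x$ by $t_1x$. Otherwise $K_1=M*\gen{xw}$ with $M\le F$ and $w\in F$, and we replace $x$ by $t_1xwt_1^{-1}$. In the new basis the subgroup is $J_\rho(\cK\sm\sigma)$.
\end{proof}

\begin{mylemma}\label{ffsJ}
Suppose $\core{\cK}$ is minimal. Let $\Delta$ be the labeled graph consisting of a base vertex with loops $y_1,\dots,y_s$, a rose for each block, and an edge $t_i$ from the base vertex to the rose of the block of $K_i$, for each $i$. Then $\ffs{J_\rho(\cK)}=\pi_1(\Delta)$.
\end{mylemma}
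\begin{proof}
Clearly $\pi_1(\Delta)$ contains $J_\rho(\cK)$. It is a free factor, because no generator labels two edges of $\Delta$. Let $B$ be any free factor containing $J_\rho(\cK)$. The blocks are elliptic in a splitting with vertex group $B$, by (\ref{blocks}). Hence $t_iF_bt_i^{-1}\le B$ whenever $K_i\le F_b$. If $K_i$ and $K_j$ lie in the same block, then $t_jt_i^{-1}\in B$ by malnormality. Together with the $y_j$, these elements generate $\pi_1(\Delta)$.
\end{proof}

Let $J=J_\rho(\cK)$, and let $\sigma$ be a cut on $K_1$ with $\rank{\cK\sm\sigma}\le\rho-1$. We define a subgroup $J_\sigma\le J$. If $\sigma$ is non-separating, with $K_1=M*\gen{k}$, we replace the factor $t_1K_1t_1^{-1}$ by $t_1Mt_1^{-1}$. If $\sigma$ is separating, with $K_1=M*M'$, then $s\ge1$, and we replace $t_1K_1t_1^{-1}*\gen{y_s}$ by
$$t_1Mt_1^{-1}*(y_s^{-1}t_1)M'(y_s^{-1}t_1)^{-1}.$$
In both cases $J_\sigma$ is a free factor of $J$ of rank $\rho-1$. It equals $J_{\rho-1}(\cK\sm\sigma)$ with respect to a basis of $\widetilde F$ containing $X$.

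\begin{mylemma}\label{upper}
If $\sigma$ is removable, then $J\not\le\ffs{J_\sigma}$. Hence $\ech{\cK}\le1+\ech{\cK\sm\sigma}$ for every system $\cK$ and every removable cut $\sigma$.
\end{mylemma}
\begin{proof}
If $K_1$ is cyclic, then $J$ involves $t_1$ and $J_\sigma$ does not. Otherwise choose $X$ so that $\core{\cK\sm\sigma}$ is minimal, and let $\Delta$ be the graph of Lemma \ref{ffsJ} for $J_\sigma$. If $J\le\pi_1(\Delta)$, then $\core{K_1}$ maps to $\Delta$. Being connected and labeled in $X$, it maps to the rose of a block, contradicting Lemma \ref{test}. For the inequality, take $\rho=1+\ech{\cK\sm\sigma}$, which is at least $\rank{\cK}$, and apply Lemma \ref{step}.
\end{proof}

\begin{mythm}\label{recursion}
If $\cK$ is reduced and non-empty, then
$$\ech{\cK}=1+\min\{\ech{\cK\sm\sigma}:\sigma\text{ is a removable cut of }\cK\},$$
where the minimum of the empty set is $\infty$.
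\end{mythm}
\begin{proof}
By Lemma \ref{upper}, it suffices to assume that $\rho=\ech{\cK}$ is finite and to find a removable $\sigma$ with $\ech{\cK\sm\sigma}\le\rho-1$. Take $\core{\cK}$ tight, and put $J=J_\rho(\cK)$ and $K_i'=t_iK_it_i^{-1}$. We begin with an observation.
\begin{quote}
$(\dagger)$ If $J=h_1K_1'h_1^{-1}*\dots*h_cK_c'h_c^{-1}*\gen{z_1,\dots,z_s}$ with $h_i\in J$, then $X\cup\{h_it_i\}\cup\{z_j\}$ is a basis of $\widetilde F$.
\end{quote}
Indeed, the subgroup generated by this set contains $F$ and $J$. So it contains the $h_i$, the $t_i$ and the $y_j$, and the set has the right cardinality. In the basis given by $(\dagger)$, the subgroup $J$ again has the form $J_\rho(\cK)$.

By Lemma \ref{step} we can write $J=J'*\gen{h}$, with $J'$ echelon and $J\not\le\ffs{J'}$. Let $S$ be the $J$-tree with one orbit of vertices and one orbit of edges, in which $J'$ is the stabilizer of a vertex $v_0$ adjacent to $hv_0$. Let $\Sigma$ be the corresponding cut of the system $(J)$ in $\widetilde F$. It is removable: either $J$ is cyclic, or (\ref{criterion}) holds for an edge of a splitting of $\widetilde F$ with vertex group $\ffs{J'}$, in which $J'$ is elliptic and $J$ is not.

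The system $\cK$ is obtained from $(J)$ by cutting, one at a time, edges labeled $t_i$ or $y_j$. These cuts are elementary, so $\cK$ is closed in $(J)$ by Lemma \ref{closed}. Its core is still tight in $\widetilde F$. By Proposition \ref{onesheet}, $\Sigma$ is non-constant on at most one sheet of $\cK$.

Suppose there is no such sheet. Then each $K_i'$ is conjugate in $J$ into $J'$. By Kurosh's theorem, $J'$ is the free product of conjugates of the $K_i'$ and a free group of rank $s-1$. Adding $h$ and applying $(\dagger)$, we see that $J'$ is equivalent to $J_{\rho-1}(\cK)$. This contradicts the minimality of $\rho$.

So there is exactly one such sheet, say of $K_1'$. Then $K_2',\dots,K_c'$ are elliptic in $S$, and the minimal subtree of $K_1'$ has one orbit of edges. It defines a cut $\sigma$ of $\cK$ that is removable in $\widetilde F$. Restricting functions to the boundary of a coset of $F$ shows that $\sigma$ is removable in $F$.

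Every component of $\cK\sm\sigma$ is conjugate in $J$ into $J'$. By Kurosh's theorem, $J'$ is the free product of conjugates of these components and a free group. Let $W$ be the product of all the factors that do not come from $K_1'$. Let $K$ be a conjugate of $K_1'$ in $J$ whose minimal subtree contains $v_0$, and put $M=K\cap J'$. Conjugating the decomposition of $J'$ inside $J'$, we may assume that $M$ is one of its factors, or is trivial. Note that $J=J'*\gen{k}$ for every $k\in J$ that moves $v_0$ to a neighbor, since such $k$ lies in $J'h^{\pm1}J'$.

If $\sigma$ is non-separating, then $K=M*\gen{k}$ for such an element $k$. Thus $J'=M*W$ and $J=K*W$.

If $\sigma$ is separating, then $K=M*M'$, where $M'$ fixes a neighbor $kv_0$. Multiplying $k$ on the right by an element of $J'$, we may assume that $k^{-1}M'k$ is one of the factors of $J'$. Thus $J'=M*k^{-1}M'k*W$ and $J=K*\gen{k}*W$.

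In both cases $(\dagger)$ gives a basis of $\widetilde F$ in which $J=J_\rho(\cK)$ and $J'=J_\sigma$. Hence $J_{\rho-1}(\cK\sm\sigma)$ is echelon.
\end{proof}

\subsection{Counting the systems in the recursion}

Fix $H\le F$ of rank $r\ge1$. Let $\cL$ be the set of reduced subsystems of $(H)$ that can be obtained from $(H)$ by a sequence of removable cuts. By Lemma \ref{closed}, each of them is closed in every subsystem of $(H)$ containing it. For $\cK\in\cL$, let $P(\cK)$ be the set of removable cuts of $\cK$.

\begin{mylemma}\label{descent}
Let $\cM\in\cL$ and $\cM\le\cK\le(H)$.

(i) $\cM\le\cK^\flat$.

(ii) If $\cK\in\cL$ and $\cK\neq\cM$, then $\cM\le\cK\sm\tau$ for some $\tau\in P(\cK)$.
\end{mylemma}
\begin{proof}
Part (i) holds because null cuts restrict to zero in $V(\cM)$, by Proposition \ref{onesheet}. For (ii), let $(H)=\cM_0,\dots,\cM_m=\cM$ be obtained by successive removable cuts. Let $i$ be the largest index with $\cK\le\cM_i$. Then $i<m$, and we write $\cM_{i+1}=\cM_i\sm\sigma$. The cut $\sigma$ is non-constant on some sheet of $\cK$, so it restricts to a cut $\tau\in P(\cK)$ by Proposition \ref{onesheet}. Since $\sigma$ restricts to zero in $V(\cM)$, so does $\tau$.
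\end{proof}

If $\cK'\le\cK$ both belong to $\cL$, then each cut in $P(\cK)$ restricts to zero or to a cut in $P(\cK')$. Let $P(\cK)|_{\cK'}$ be the set of the non-zero restrictions. Put $\mu(\cK)=\sum(4\,\rank{K_i}-3)$.

\begin{mylemma}\label{loss}
Let $\cK\in\cL$, and let $\cK'\le\cK$ be in $\cL$ or empty. Then
$$\bigl|P(\cK)\bigr|-\bigl|P(\cK)|_{\cK'}\bigr|\le\mu(\cK)-\mu(\cK').$$
\end{mylemma}
\begin{proof}
We treat one component $K$ of $\cK$ at a time. The inequality is clear if $K$ is cyclic or carries no removable cut. Otherwise, by Proposition \ref{structure}, there is a minimal $K$-tree $S$ whose orbits of edges correspond bijectively to the removable cuts on $K$. Let $\mathcal G$ be the quotient graph of groups. Let $\mathcal G'$ be the disjoint union of the graphs of groups $M\backslash S_M$, where $M$ runs over the components of $\cK'$ in $K$. By Proposition \ref{onesheet}, the natural map $\mathcal G'\to\mathcal G$ is injective on edges.

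For a vertex $v$ of $\mathcal G$ or $\mathcal G'$, with group $G_v$, put $\omega(v)=2\,\rank{G_v}+\deg v-2$. The sum of $\omega$ over a connected graph of groups is twice the rank of its fundamental group, minus $2$. In $\mathcal G$, a vertex with trivial group has degree at least $3$, since distinct edges define distinct cuts and $K$ is not cyclic. Hence $\omega(v)\ge\deg(v)/3>0$ for all $v$ in $\mathcal G$.

For $v$ in $\mathcal G$, let $n_v$ be the number of its preimages. Let $z_v$ be the number of those with trivial group and degree $2$, and let $l_v$ be the number of half-edges at $v$ that are not in the image of $\mathcal G'$. Two edges of $S_M$ define the same function only if all the vertices between them have valence $2$. So the contribution of $K$ to the left-hand side is at most $\sum_v(l_v/2+z_v)$. Set
$$d(v)=\omega(v)-\sum_{w\mapsto v}\omega(w)=2\Bigl(\rank{G_v}-\sum_{w\mapsto v}\rank{G_w}\Bigr)+2(n_v-1)+l_v.$$
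The first bracket is non-negative by Kurosh's theorem.

We claim that $l_v/2+z_v\le\frac32d(v)$. If $n_v=0$, then $z_v=0$ and $l_v=\deg v\le3\omega(v)=3d(v)$. If $n_v\ge1$, then $l_v\le d(v)$, and it remains to check that $z_v\le d(v)$. For $n_v\ge2$ we have $z_v\le n_v\le2(n_v-1)\le d(v)$. For $n_v=z_v=1$ we have $d(v)=\omega(v)\ge1$. This proves the claim.

Summing over $v$, the contribution of $K$ is at most $3(\rank{K}-1)-3\sum_M(\rank{M}-1)$. This is at most $\mu(K)-\sum_M\mu(M)$.
\end{proof}

\begin{myprop}\label{count}
We have $|\cL|\le16^r$.
\end{myprop}
\begin{proof}
Fix a reduction $\cK_0$ of $(H)$. For each $\cK\in\cL$, fix an ordering of $P(\cK)$ and a reduction of $\cK\sm\sigma$ for each $\sigma\in P(\cK)$. Let $\cM\in\cL$. If $\cM\le\cK$, we say that $\cM$ \textit{avoids} $\sigma\in P(\cK)$ when $\cM\le\cK\sm\sigma$.

Starting from $\cK_0$, put $\cK_{j+1}=(\cK_j\sm\sigma)^\flat$, where $\sigma$ is the first cut in $P(\cK_j)$ avoided by $\cM$, and stop when there is no such cut. By Lemma \ref{descent} we have $\cM\le\cK_j$ for all $j$, and the last term $\cK_m$ is $\cM$.

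Call a cut in $P(\cK_j)$ \textit{new} if $j=0$ or if it does not belong to $P(\cK_{j-1})|_{\cK_j}$. For $j=0,\dots,m$ in turn, write one bit for each new cut, recording whether $\cM$ avoids it. If a cut of $\cK_{j-1}$ has non-zero restriction to $\cK_j$, then $\cM$ avoids the cut if and only if it avoids the restriction. So from these bits one recovers successively the avoided cuts of each $\cK_j$, the next system, and the moment when the process stops. The resulting binary strings thus form a prefix-free code for $\cL$.

With $\cK_{m+1}=\emptyset$, Lemma \ref{loss} shows that the length of the string is
$$\sum_{j=0}^m\Bigl(\bigl|P(\cK_j)\bigr|-\bigl|P(\cK_j)|_{\cK_{j+1}}\bigr|\Bigr)\le\mu(\cK_0)\le4r.\qedhere$$
\end{proof}

\subsection{An algorithm to recognize echelon subgroups}

\begin{mythm}\label{algorithm}
Given words of total length $N$ generating a subgroup $H\le F_n$ of rank $r$, one can decide in time $2^{O(r)}N^{O(1)}$ whether $H$ is echelon. If it is, one can compute within the same time a straight-line program for an echelon basis. The decision problem belongs to NP.
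\end{mythm}
\begin{proof}
We may assume $r\ge1$. By Lemma \ref{elementary} and Theorem \ref{recursion}, we have $\ech{H}=\max\{r,\ech{(H)^\flat}\}$, and for reduced non-empty $\cK$
\begin{equation}\label{dp}
\ech{\cK}=1+\min_{\sigma\in P(\cK)}\max\bigl\{\rank{\cK\sm\sigma},\ \ech{(\cK\sm\sigma)^\flat}\bigr\}.
\end{equation}

We explore the systems arising in this recursion, starting from $(H)^\flat$. Each is stored as a tight graph together with the change of basis that produced it. Cuts do not increase the number of edges, and each Whitehead automorphism used decreases it. So every stored graph has at most $N$ edges, and every change of basis is a product of at most $N$ Whitehead automorphisms.

By Proposition \ref{structure}, the systems $(\cK\sm\sigma)^\flat$ for $\sigma\in P(\cK)$ are computed in polynomial time. Using Lemma \ref{compressed}, we compare each of them with the systems already stored, as lists of conjugacy classes in $F_n$, and we store it only if it is different from all of them. By Proposition \ref{count}, at most $16^r$ systems are stored, so the exploration takes time $2^{O(r)}N^{O(1)}$. We then evaluate (\ref{dp}) in order of increasing $\sum(2\,\rank{K_i}-1)$, and check whether $\ech{H}=r$.

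For membership in NP, guess a cut at each step instead of taking the minimum. This gives a computation with at most $2r$ polynomial steps. The least value obtained over all guesses is $\ech{H}$.

It remains to find an echelon basis, which we do by induction on $r$. After minimizing and conjugating, we may assume that the ambient group is $F=\ffs{H}$ and that $H$ is read at a vertex of its core, which has $E$ edges. The unused generators are placed at the end of the basis. The equivalences in Lemma \ref{elementary} are explicit, and changes of base vertex are absorbed by the $t_i$. So we can compute an automorphism $\theta$ of an enlarged free group, as a product of polynomially many Nielsen transformations, such that $\theta(H)=J=J_r(\cK)$ with $\cK=(H)^\flat$.

If $\cK$ is empty, then $H=F$ and we are done. Otherwise let $\sigma$ attain the minimum in (\ref{dp}). Then $J_\sigma$ is echelon of rank $r-1$, and $J\cap\ffs{J_\sigma}=J_\sigma$ by Lemmas \ref{upper} and \ref{step}. Choose the base vertex of the component being cut to lie at the cut. Then $J_\sigma$ is represented by a graph with at most $E+r+2$ edges.

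Collapsing a maximal tree of the graph $\Delta$ of Lemma \ref{ffsJ} gives a basis of $\ffs{J}=\theta(F)$, and rewriting $J_\sigma$ in this basis does not enlarge its graph. Minimizing $J_\sigma$, we get a basis of $\theta(F)$ with an initial segment generating $\ffs{J_\sigma}$. Replace this segment by an echelon basis for $J_\sigma$ in $\ffs{J_\sigma}$, computed by induction. The result is an echelon basis for $J$ in $\theta(F)$. Applying $\theta^{-1}$ and erasing the auxiliary generators gives an echelon basis for $H$. There are at most $r$ rounds. In each of them the graph grows by at most $r+2$ edges, and the program grows by a polynomial amount.
\end{proof}

\subsection{The lower bound}

We first construct subgroups for which the echelon property is purely combinatorial. Let $G$ be a finite connected graph without leaves, with at least three edges. Suppose each edge $e$ is given a finite alphabet $Y_e$, and that all these alphabets contain a common set of distinct generators $z_f$, one for each edge $f$ of $G$. Let $F$ be the free group on $\bigcup Y_e$.

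Choose a reduced word $w_e$ in $Y_e^\pm$ that begins and ends with $z_e$ and contains every reduced word of length two in $Y_e^\pm$. It can be taken of length $O(|Y_e|^2)$, by listing the words of length two and inserting common generators to prevent cancellation. Replacing each edge $e$ by a path labeled $w_e$ gives a folded graph without leaves, the core of a subgroup $H_G$. For a subgraph $G'$, let $Y(G')$ be the union of the alphabets of its edges.

\begin{mylemma}\label{chains}
$H_G$ is echelon if and only if there is a chain $G=G_r\supset\dots\supset G_1$ of connected subgraphs without leaves such that $G_i$ has rank $i$ and $Y(G_{i-1})\neq Y(G_i)$ for $i=2,\dots,r$.
\end{mylemma}
\begin{proof}
Let $G'$ be a connected subgraph without leaves, and let $K$ be a subgroup whose core maps onto the labeled graph of $G'$. We claim that $\ffs{K}$ is conjugate to $F'=\gen{Y(G')}$. We may assume $K\le F'$. If $K$ lies in a proper free factor of $F'$, then some non-constant function $\phi$ on $\partial F'$ is constant on all sheets of $K$. Either $\phi$ is supported on a vertex, or it branches somewhere, as in the proof of Lemma \ref{support}. In both cases the letters of $F'$, with at most one exception, are divided into two non-empty sets such that no $L(v)$ meets both. But $\core{K}$ contains a path labeled $w_e$ for each edge $e$ of $G'$. So any two letters of $Y_e^\pm$ lie in a common $L(v)$. Since all the $Y_e$ contain the generators $z_f$, no such division exists. This proves the claim.

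Given a chain as in the statement, Lemma \ref{step} shows inductively that the subgroups defined by $G_1,\dots,G_r$ are echelon.

Conversely, suppose that $G'$ has rank at least $2$ and defines an echelon subgroup $H'$. Let $K\le H'$ be a free factor of corank one as in Lemma \ref{step}. Ascari's ``injective or surjective'' lemma \cite[Lemma 3.7]{Asc23} states that, for a free factor of corank one, the map $\core{K}\to\core{H'}$ is injective or surjective. If it were surjective, the claim would give $\ffs{K}=\ffs{H'}$. So $K$ is defined by a connected subgraph $G''\subset G'$ without leaves, and $Y(G'')\ne Y(G')$ by the claim. We conclude by induction.
\end{proof}

The Exponential Time Hypothesis, combined with the sparsification lemma of \cite{IPZ01}, implies that 3-SAT with $p$ variables and $q$ clauses cannot be solved in time $2^{o(p+q)}$.

\begin{mythm}\label{hardness}
Recognizing echelon subgroups of $F_n$, with $n$ part of the input, is NP-complete. Under the Exponential Time Hypothesis it cannot be done in time $2^{o(n)}N^{O(1)}$ or $2^{o(r)}N^{O(1)}$.
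\end{mythm}
\begin{proof}
Membership in NP is part of Theorem \ref{algorithm}. Consider an instance of 3-SAT with variables $x_1,\dots,x_p$ and non-empty clauses $C_1,\dots,C_q$. Let $G$ have vertices $v_0,\dots,v_p$ and the edges in the following table. Besides the common generators $z_f$, each edge receives the generators listed.
\begin{center}
\begin{tabular}{lll}
edge & position & further generators\\
\hline
$e_\ell$, for $\ell\in\{x_i,\neg x_i\}$ & from $v_{i-1}$ to $v_i$ & $d_\ell$, and $c_{j,\ell}$ for all $j$ with $\ell\in C_j$\\
$g_j$, for $j=1,\dots,q$ & loop at $v_0$ & $k_1,k_2,k_3,k_4$, and $c_{j,\ell}$ for all $\ell\in C_j$\\
$f_1$, $f_2$ & loops at $v_0$ & $k_1$, respectively $k_2$\\
$f_3$, $f_4$ & loops at $v_p$ & $k_3$, respectively $k_4$
\end{tabular}
\end{center}
The subgroup $H_G$ has rank $r=p+q+4$, in a free group of rank $O(p+q)$. Generators for it can be written down in polynomial time. It suffices to show that $G$ has a chain as in Lemma \ref{chains} if and only if the formula is satisfiable.

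Given a satisfying assignment, first delete the edges $e_\ell$ of the true literals, one at a time. Each deletion loses the generator $d_\ell$. Next delete the loops $g_j$. The deletion of $g_j$ loses $c_{j,\ell}$, where $\ell$ is a true literal of $C_j$. Finally delete $f_4$, then $f_3$ together with the remaining path, and then $f_2$. These steps lose $k_4$, $k_3$ and $k_2$. This is the required chain.

Conversely, suppose we are given a chain. Since $G_1$ has rank one, there is a first step in which some loop $f_i$ is deleted. A step lowers the rank by one, so it deletes at most one loop. Hence, up to and including this step, the subgraphs contain a loop at $v_0$ and a loop at $v_p$. Being connected, they contain all the vertices and at least one of $e_{x_m},e_{\neg x_m}$ for every $m$. It follows that each of these steps deletes exactly one edge.

The only generator that can be lost on deleting $f_i$ is $k_i$. So all the loops $g_j$ were deleted earlier. When $g_j$ was deleted, $f_1,\dots,f_4$ were still present, so the generator lost was some $c_{j,\ell}$. Therefore $e_\ell$ had been deleted before, for some $\ell\in C_j$. Declare $\ell$ true if $e_\ell$ is deleted before $f_i$. No two opposite literals are declared true, and every clause contains a true literal. So the formula is satisfiable.
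\end{proof}

\subsection{About stably echelon subgroups}

\begin{mythm}\label{stable}
One can decide in time $N^{O(1)}$, uniformly in $n$, whether $H\le F_n$ is stably echelon. There are stably echelon subgroups that are not echelon. Consequently, the intersection of an echelon subgroup with a free factor $G$ need not be echelon in $G$.
\end{mythm}
\begin{proof}
By Lemma \ref{upper} and the recursion (\ref{dp}), we have $\ech{H}<\infty$ if and only if the empty system belongs to $\cL$. In that case Lemma \ref{descent}, applied with $\cM=\emptyset$, shows that every non-empty member of $\cL$ has a removable cut. So we may start from $(H)^\flat$ and repeatedly make any removable cut and reduce. The subgroup is stably echelon if and only if this process reaches the empty system. There are at most $2r$ steps, each of polynomial cost.

Now let $H$ be one of the subgroups constructed in the proof of Theorem \ref{hardness}. Cut first all the edges $e_\ell$, then the loops $g_j$, and then the loops $f_i$, skipping any edge that has already left the core. Each edge, when it is cut, carries a generator that occurs nowhere else in the current graph. If the component is not cyclic, the function defined by an edge of $T$ with that label satisfies (\ref{criterion}). So all these cuts are removable, and $H$ is stably echelon by Lemma \ref{upper}.

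If the formula is unsatisfiable, $H$ is not echelon in $F_n$. For large $s$, however, it is the intersection of the echelon subgroup $H*F_s$ of $F_n*F_s$ with the free factor $F_n$.
\end{proof}

The proof also shows that the lower bounds of Theorem \ref{hardness} hold even if the input is promised to be stably echelon, and in particular inert.

\end{document}
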